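\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\ei}{\mathrm{ei}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of tightness for branching random walk\\ in a space-inhomogeneous random environment}
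\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let particles perform simple random walk on $\Z$ and split at i.i.d.\ site-dependent rates. Kriechbaum proved that the first time at which the site $n$ is occupied is tight, in the annealed sense, around an explicit function of the environment, and deduced the same for the maximum. We give a short proof of both statements, with the same centerings and under the same hypotheses. The barrier estimates are derived from one bound for Brownian motion above a rough wall, which comes from the formula for the passage time to a straight line.
\end{abstract}

\section{Introduction}
\subsection{Model and main results}\label{sec:model}

This paper gives a new proof of the tightness theorem of Kriechbaum \cite{K} for branching random walk with random branching rates. The model is that of \cite{CD}. The environment is an i.i.d.\ family $(\xi(x))_{x\in\Z}$ with law $\mathbb P$ and
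\[
0<\ei:=\operatorname{ess\,inf}\xi(0)<\es:=\operatorname{ess\,sup}\xi(0)<\infty .
\]
Given $\xi$, particles perform independent continuous-time simple random walks with jump rate one, and a particle at $x$ is replaced by two at rate $\xi(x)$. The quenched law of the process started from one particle at $x$ is $P^\xi_x$, and the annealed law is $P=\mathbb P\otimes P_0^\xi$. Let $\bH_n$ be the first time at which there is a particle at $n$, and let $M_t$ be the position of the rightmost particle at time $t$.

The centering requires some notation. Under $P_x$, let $X$ be a single such random walk started at $x$, with hitting times $H_k$. For $\eta\le0$ and $k\in\Z$ put
\[
L_k(\eta):=\log E_{k-1}\Big[e^{\int_0^{H_k}(\xi(X_s)-\es+\eta)\dd s}\Big],\qquad L(\eta):=\mathbb E[L_1(\eta)].
\]
Let $\lambda(v)$ be the exponential growth rate in $t$ of the quenched mean number of particles at $\lfloor vt\rfloor$. By \cite[Proposition A.3]{CD}, $\lambda(v)=\es-v\sup_{\eta\le0}(\eta/v-L(\eta))$ for $v>0$. This function has a unique positive zero $v_0$, and for some $v_c>0$ it is linear on $[0,v_c]$ and strictly concave on $(v_c,\infty)$. As in \cite{K}, our standing assumption is
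\[
v_0>v_c .
\]
By \cite[Lemma 4.2]{CD}, the supremum for $v=v_0$ is then attained at a unique $\bar\eta<0$, and $L'(\bar\eta)=1/v_0$. Put $\vartheta:=\es-\bar\eta$. The assumption will be used only through the two resulting relations
\begin{equation}\label{eq:critical}
\vartheta>\es,\qquad L(\bar\eta)+\vartheta L'(\bar\eta)=0 .
\end{equation}
From now on $L_k$ and $L_k'$ are evaluated at $\bar\eta$. For fixed $\xi$, let $(\tau_k)_{k\in\Z}$ be independent under a measure $\sP$ (called $P^\zeta$ in \cite{K}), with the tilted laws
\begin{equation}\label{eq:tilt}
\sP[\tau_k\in\cdot\,]=e^{-L_k}E_{k-1}\Big[e^{\int_0^{H_k}(\xi(X_s)-\vartheta)\dd s};\,H_k\in\cdot\,\Big].
\end{equation}
The mean of $\tau_k$ is $L_k'$; call its variance $\chi_k^2$. Under $\sP$, let $B$ be a Brownian motion with $B_0=0$ and variance rate $\chi_k^2$ on $[k-1,k]$. Set
\[
K_n:=-\sum_{k=1}^nL_k,\qquad W_n:=\frac{K_n}{\vartheta}-\sum_{k=1}^nL_k',
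\]
and interpolate $W$ linearly between integers. Fix $y_0\ge2$ (in \cite{K} it is an integer larger than $e+1$) and define
\begin{equation}\label{eq:mn}
p_n:=\sP\big[y_0+B\ge W\text{ on }[0,n],\ B_n-W_n\in[-1,0]\big],\qquad m_n:=\frac{K_n-\log p_n}{\vartheta}.
\end{equation}

\begin{theorem}[Kriechbaum \cite{K}]\label{thm:main}
Under the annealed law, $(\bH_n-m_n)_{n\in\N}$ is tight.
\end{theorem}

\begin{remark}
That $\bH_n$ is tight around \emph{some} centering is easy: Lemma~\ref{lem:restart} gives this for the quenched median, in every environment. The content of the theorem is that the Gaussian probability $p_n$ locates this median up to a tight error.
\end{remark}

We also recover the statement for the maximum. Put $\widetilde m_t:=\inf\{k\ge0:m_{k+1}\ge t\}$.

\begin{corollary}[Kriechbaum \cite{K}]\label{cor:max}
Under the annealed law, $(M_t-\widetilde m_t)_{t\ge0}$ is tight.
\end{corollary}

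\subsection{Literature}

For constant branching rates, the speed of the maximum is classical, see \cite{Big}. The method of truncated first and second moments goes back to Bramson \cite{Bra}; for branching random walk see \cite{ABR,AS}.

For the present model, \v Cern\'y and Drewitz \cite{CD} prove an invariance principle for $M_t$. The use of hitting times and the tilting \eqref{eq:tilt} are theirs. Tightness along subsequences was shown in \cite{K21}. \v Cern\'y and Dalessi \cite{CDal}, adapting the work \cite{CDO} in continuous space, prove quenched tightness of $M_t$ around its median by counting zero-crossings of solutions to a parabolic equation. They do not need $v_0>v_c$. Their method does not identify the centering, so it does not give Theorem~\ref{thm:main}, and we neither use nor reprove their result.

Probabilities of staying above a quenched random wall were studied by Mallein and Mi\l o\'s \cite{MM1,MM2} at the level of exponents, and by Kriechbaum \cite{K22} up to constants in the Gaussian case. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{K}. It adapts the Gaussian estimates of \cite{K22}, proves polynomial lower bounds uniformly over scales, and transfers the estimates to the tilted walk by a backward induction over dyadic scales, with sixteen cases in each step. Lemmas~\ref{lem:BM} and~\ref{lem:free} below replace all three parts. No result of \cite{K,K22} is used.

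Several ideas are borrowed. From \cite{K} we keep the overall plan of Section~\ref{sec:main}, and the idea of coupling with Brownian motion separately on each dyadic block and absorbing the error into a curved barrier. Cutting an excursion into three pieces is classical, see \cite{MM2}. The use of positive association for random walls appears in \cite{MM1}. Moving a barrier by the Cameron--Martin formula and Jensen's inequality follows Aurzada and Kramm \cite{AK}, who start from a constant barrier. What we believe to be new here is Lemma~\ref{lem:BM}(a) and its use to dispose of the induction.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the facts we need about the tilted walk and the environment. Section~\ref{sec:strategy} outlines the argument. In Section~\ref{sec:main} we derive the results from a barrier estimate, which is proved in Section~\ref{sec:barrier}. Sections~\ref{sec:cor} and~\ref{sec:growth} serve only Corollary~\ref{cor:max}.

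\subsection{Notation}

We write $S_{t;s}:=S_t-S_s$ for increments of any process. Constants $c,C>0$ may change at each appearance. They depend only on $y_0$, on the law of $\xi(0)$ and, where a parameter $A\ge1$ has been fixed, on $A$. We write $a\asymp b$ if $cb\le a\le Cb$. With the same convention on $C$, we abbreviate
\[
\Psi(k,x):=\exp\big(C(1+k^{1/5}+|x|^{1/3})\big).
\]
Finally, we use the concave functions
\[
g(t):=(1+t)^{3/5}-1,\qquad h(t):=(1+t)^{1/3}-1,\qquad h_n(t):=h(t\wedge(n-t)).
\]

\section{Regular environments and many-to-one}\label{sec:prelim}

Let $\bar H$ be the linearly interpolated walk with $\bar H_0=0$ and increments $\tau_k-L_k'$.

\begin{lemma}\label{lem:tau}
In every environment, $c\le-L_k\le C$, $c\le\chi_k^2\le C$ and $\sE[e^{|\bar\eta|\tau_k}]\le C$. In particular, $W$ is $C$-Lipschitz. As $j\to\infty$, the density of $\bar H_{k+j;k}$, normalized to have variance one, converges to the standard Gaussian density, uniformly on $\R$ and uniformly in $k$ and $\xi$.
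\end{lemma}

\begin{proof}
We have $-\vartheta\le\xi-\vartheta\le\bar\eta<0$. Looking at the first jump gives $(2+2\vartheta)^{-1}\le e^{L_k}\le(1+|\bar\eta|)^{-1}$, and \eqref{eq:tilt} gives $\sE[e^{|\bar\eta|\tau_k}]\le e^{-L_k}$. After tilting, the first holding time is still independent of the rest of the path, and it is exponential with rate at most $1+\vartheta$. Hence $\chi_k^2\ge c$ and $|\sE[e^{it\tau_k}]|\le(1+ct^2)^{-1/2}$. For $j\ge2$, the characteristic function of the normalized sum is therefore bounded by $(1+ct^2/j)^{-j/2}\le(1+ct^2/2)^{-1}$. It tends to $e^{-t^2/2}$ by Lyapunov's theorem, and Fourier inversion finishes the proof.
\end{proof}

\begin{definition}\label{def:regular}
An environment is $(A,n)$-regular if for all integers $0\le k\le n$
\[
|W_k|\le A\sqrt n,\qquad |W_k|\le Ag(k),\qquad |W_{n;n-k}|\le Ag(k).
\]
\end{definition}
By concavity of $g$, these bounds then hold for real $k\in[0,n]$ too.

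\begin{lemma}\label{lem:env}
\textup{(a)} For $k>x$, changing $\xi$ on $(-\infty,x]$ changes $W_{k;k-1}$ by at most $Ce^{-c(k-x)}$.

\noindent\textup{(b)} For integers $k\ge0$, $j\ge1$ and $s>0$ we have $\mathbb P[|W_{k+j;k}|>s\sqrt j]\le2e^{-cs^2}$.

\noindent\textup{(c)} As $A\to\infty$, $\inf_n\mathbb P[\xi\text{ is }(A,n)\text{-regular}]\to1$.
\end{lemma}

\begin{proof}
(a) The increment $-L_k/\vartheta-L_k'$ is a Lipschitz function of the two numbers
\[
e^{L_k}=E_{k-1}\big[e^{\int_0^{H_k}(\xi(X_s)-\vartheta)\dd s}\big]\ge c,\qquad e^{L_k}L_k'=E_{k-1}\big[H_ke^{\int_0^{H_k}(\xi(X_s)-\vartheta)\dd s}\big]\le C .
\]
Both integrands are at most $Ce^{\bar\eta H_k/2}$. The change affects only paths with at least $k-1-x$ jumps before $H_k$, and these contribute at most $C(1+|\bar\eta|/2)^{-(k-1-x)}$.

(b) By stationarity take $k=0$. By \eqref{eq:critical}, $\mathbb E[W_j]=0$. By (a), changing $\xi(x)$ alone changes $W_j$ by at most $c_x$, where $c_x=Ce^{-c|x|}$ for $x<0$, $c_x=C$ for $0\le x<j$, and $c_x=0$ otherwise. The bounded differences inequality \cite{McD} gives $\mathbb P[|W_j|>t]\le2\exp(-2t^2/\sum_xc_x^2)$, and $\sum_xc_x^2\le Cj$.

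(c) By (b), the last two conditions fail with probability at most $4\sum_{k\ge1}e^{-cA^2k^{1/5}}$. Also $\mathbb E[W_{t;s}^4]\le C(t-s)^2$, so the processes $(W_{nt}/\sqrt n)_{t\le1}$ are tight in $C[0,1]$ by Kolmogorov's criterion. This handles the first condition.
\end{proof}

We now use the sites as generations. Let $\G_k$ be the set of particles, each taken at the moment at which its line of descent first reaches $k$. For $v\in\G_k$ let $t_v$ be that moment, and let $v^j\in\G_j$ be its ancestor for $j\le k$. The children of $v$ are its descendants in $\G_{k+1}$. By the branching property, the members of $\G_k$ found independent families with law $P_k^\xi$. Fix $n$, put $a_n:=-\vartheta^{-1}\log p_n\ge0$, and define
\begin{equation}\label{eq:V}
V(v):=t_v-\frac{K_k}{\vartheta}-\frac kna_n\quad(v\in\G_k),\qquad S_t:=\bar H_t-W_t-\frac tna_n .
\end{equation}
Then $\bH_n-m_n=\min_{v\in\G_n}V(v)$ and $S_k=\tau_1+\dots+\tau_k-K_k/\vartheta-ka_n/n$.

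\begin{lemma}\label{lem:MT}
Let $F\ge0$ be measurable and $k\le l$. Given $v\in\G_k$ with $V(v)=x$, the sum of $F\big((V(u^j))_{k\le j\le l}\big)$ over the descendants $u\in\G_l$ of $v$ has quenched expectation
\begin{equation}\label{eq:MT1}
p_n^{-(l-k)/n}\,\sE\Big[e^{\vartheta S_{l;k}}F\big((x+S_{j;k})_{k\le j\le l}\big)\Big].
\end{equation}
Moreover, for $F\ge0$ a function of one variable,
\begin{equation}\label{eq:MT2}
E^\xi_{k-1}\Big[\sum_{u\ne u'\in\G_k}F(t_u)\,e^{-\es\,t_{u'}}\Big]\le2E^\xi_{k-1}\Big[\sum_{u\in\G_k}F(t_u)\Big].
\end{equation}
\end{lemma}

\begin{proof}
We apply the many-to-one and many-to-two formulas \cite{HR} to the process in which particles are frozen at the target site. The first says that the expected sum over $\G_l$ of a functional of the path equals its expectation for $X$ with weight $\exp\int_0^{H_l}\xi(X_s)\dd s$. By the strong Markov property and \eqref{eq:tilt}, we may instead use the increments $\tau_j$ with weight $\exp\sum_{j=k+1}^l(\vartheta\tau_j+L_j)$. This is \eqref{eq:MT1}.

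Put $G(t):=e^{-\es\,t}$ and $\bar F(s,x):=E_x[e^{\int_0^{H_k}\xi(X_r)\dd r}F(s+H_k)]$, and define $\bar G$ likewise. The second formula says that the left side of \eqref{eq:MT2} equals
\[
\int_0^\infty E_{k-1}\Big[2\xi(X_s)\,e^{\int_0^s\xi(X_r)\dd r}\,\bar F(s,X_s)\,\bar G(s,X_s);\ s<H_k\Big]\dd s .
\]
Since $\bar G(s,x)\le e^{-\es\,s}$, the Markov property bounds the integrand by $2\,\es\,e^{-\es\,s}\bar F(0,k-1)$.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

By \eqref{eq:MT1}, the expected number of particles in $\G_n$ whose values $V$ stay above a barrier and end near zero is about $p_n^{-1}$ times the corresponding probability for $S$. The moment method therefore works once we know that this probability is of order $p_n$ for both barriers $\pm h_n$, and that moving an endpoint by $k$ in time and by $x$ in space increases it by at most a factor $\Psi(k,x)$. This crude factor is enough, because it is always multiplied by $e^{-ch(k)}$ or $e^{-cx}$.

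Cutting $[0,n]$ into thirds reduces the problem to paths with a free endpoint. For these, the key fact is that a Brownian motion started at a large time $T$, at height $O(T^{3/5})$, is at most $e^{CT^{1/5}}$ times more likely to stay above the wall than one started at time zero. To prove it, we draw a straight line above the wall. Until the path meets this line the wall plays no role, so the starting height enters only through an explicit passage time density.

This fact is used three times. It gives the factor $\Psi$. It bounds the mean of the conditioned path, which allows us to move the wall by multiples of $h$. Finally, it shows that a failure of the coupling between $\bar H$ and $B$ on $[T/2,T]$, which has probability $e^{-cT^{1/3}}$, remains unlikely after conditioning on survival.

\section{Proof of Theorem~\ref{thm:main} assuming a barrier estimate}\label{sec:main}

The following estimate is proved in Section~\ref{sec:barrier}.

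\begin{proposition}\label{prop:barrier}
Fix $A\ge1$. There are $n_0$ and $r$ such that the following holds for $n\ge n_0$ in every $(A,n)$-regular environment. We have $p_n\ge e^{-Cn^{1/5}}$, and for all integers $0\le k\le l\le n$ and all $x,z\in\R$,
\begin{align}
\sP\big[x+S_{j;k}\ge-h_n(j)\text{ for }j=k,\dots,l,\ \ x+S_{l;k}\le z\big]&\le p_n\Psi(k,x)\Psi(n-l,z),\label{eq:upper}\\
\sP\big[r+S_j\ge h_n(j)\text{ for }j=0,\dots,n,\ \ S_n\in[-1,0]\big]&\ge cp_n.\label{eq:lower}
\end{align}
\end{proposition}

In the next two subsections we fix $A$, $n\ge n_0$ and an $(A,n)$-regular environment, and we write $d_k:=k\wedge(n-k)$. The lower bound on $p_n$ gives $a_n/n\le C$ and
\begin{equation}\label{eq:pnpower}
p_n^{-j/n}\le\Psi(j,0)\qquad(0\le j\le n).
\end{equation}

\subsection{Upper bound on the left tail -- first moment}

For $y\ge0$, let $\mathcal B_y$ be the event that $y+V(v)\ge-h_n(k)$ for all $k\le n$ and $v\in\G_k$. On $\mathcal B_y$ we have $\bH_n\ge m_n-y$.

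\begin{lemma}\label{lem:first}
We have $P_0^\xi[\mathcal B_y^c]\le e^{-\vartheta y}\Psi(0,y)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the first integer $l$ with $y+S_l<-h_n(l)$. Counting the particles that are the first in their line of descent to violate the barrier, we get from \eqref{eq:MT1}
\[
P_0^\xi[\mathcal B_y^c]\le\sum_{l=1}^ne^{-\vartheta y-\vartheta h(d_l)}\,p_n^{-l/n}\,\sP[\kappa=l].
\]
It suffices to show $p_n^{-l/n}\sP[\kappa=l]\le\Psi(d_l,y)$, because $\sum_de^{-\vartheta h(d)}\Psi(d,0)<\infty$. For $l\le n/2$ this follows from \eqref{eq:pnpower}. Let $l>n/2$. Since $\tau_j\ge0$, the increments of $S+h_n$ are bounded below by a constant $-C_1$. So $\{\kappa=l\}$ is contained in the event in \eqref{eq:upper} with $k=0$, $x=y+C_1$ and $z=C_1$, which gives the claim.
\end{proof}

\subsection{Lower bound on the left tail -- second moment}

\begin{lemma}\label{lem:second}
We have $P_0^\xi[\bH_n\le m_n]\ge c$.
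\end{lemma}

\begin{proof}
Call $v\in\G_k$ admissible if $r+V(v^j)\ge h_n(j)$ for all $j\le k$. Let $\mathcal N$ be the number of admissible $v\in\G_n$ with $V(v)\in[-1,0]$. By \eqref{eq:MT1} and \eqref{eq:lower}, $c\le E_0^\xi[\mathcal N]<\infty$.

Let $f_k(x)$ be the expected contribution to $\mathcal N$ of the descendants of a particle $u\in\G_k$ with $V(u)=x$ and admissible parent. It vanishes for $x<-r$. Apply \eqref{eq:MT1}, and then \eqref{eq:upper} with $l=n$, $z=r$ if $k\le n/2$, or \eqref{eq:pnpower} if $k>n/2$. As $\vartheta>\es$, we obtain
\[
f_k(x)\le e^{-\vartheta x}\Psi(d_k,x)\mathbf 1_{x\ge-r}\le e^{-\es\,x}\Psi(d_k,0).
\]
A child $u'$ of an admissible $v\in\G_{k-1}$ satisfies $V(u')\ge h(d_k)-C+t_{u'}-t_v$. Hence
\[
f_k(V(u'))\le\varepsilon_k\,e^{-\es\,(t_{u'}-t_v)},\qquad\text{where }\varepsilon_k:=e^{-\es\,h(d_k)}\Psi(d_k,0).
\]
Now sort pairs of distinct particles counted by $\mathcal N$ according to their last common ancestor $v$. Below, $v$ runs over the admissible members of $\G_{k-1}$ and $u,u'$ over its children. By \eqref{eq:MT2},
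\begin{align*}
E_0^\xi[\mathcal N(\mathcal N-1)]&=\sum_{k=1}^nE_0^\xi\Big[\sum_v\sum_{u\ne u'}f_k(V(u))f_k(V(u'))\Big]\\
&\le\sum_{k=1}^n2\varepsilon_kE_0^\xi\Big[\sum_v\sum_uf_k(V(u))\Big]=2E_0^\xi[\mathcal N]\sum_{k=1}^n\varepsilon_k\le CE_0^\xi[\mathcal N].
\end{align*}
Therefore $P_0^\xi[\bH_n\le m_n]\ge P_0^\xi[\mathcal N\ge1]\ge E_0^\xi[\mathcal N]^2/E_0^\xi[\mathcal N^2]\ge c$.
\end{proof}

\subsection{Upper bound on the right tail -- restarting at the origin}

Versions of the next lemma appear in \cite{K,CDO,CDal}. Recurrence is all it needs.

\begin{lemma}\label{lem:restart}
For each $\varepsilon\in(0,1)$ there is $y$ such that, for all $\xi$, $n$ and $t$,
\[
P_0^\xi[\bH_n\le t]\ge\varepsilon\quad\Longrightarrow\quad P_0^\xi[\bH_n\le t+y]\ge1-\varepsilon .
\]
\end{lemma}

\begin{proof}
Follow one line of descent. It is a simple random walk, so it spends an infinite time at $0$, where it sheds particles at rate $\xi(0)\ge\ei$. Let $s_j$ be the time at which the $j$th of these is born. They found independent copies of the whole process, so $P_0^\xi[\bH_n>t+y]\le P_0^\xi[s_j>y]+(1-\varepsilon)^j$. Choose first $j$ and then $y$ large.
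\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:barrier}]
Given $\varepsilon>0$, choose $A$ by Lemma~\ref{lem:env}(c) so that for each $n$ the environment is $(A,n)$-regular with probability at least $1-\varepsilon$. By Lemmas~\ref{lem:first}--\ref{lem:restart}, there is $y$ such that $P_0^\xi[|\bH_n-m_n|>y]\le\varepsilon$ for all $n\ge n_0$ and all $(A,n)$-regular $\xi$. Thus $P[|\bH_n-m_n|>y]\le2\varepsilon$ for $n\ge n_0$. The finitely many remaining variables are almost surely finite.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:max}}\label{sec:cor}

We want to apply the above at the index $\widetilde m_t$. It depends on the environment, so we first check that the environment is regular there. This uses a deterministic lemma, proved in Section~\ref{sec:growth}.

\begin{lemma}\label{lem:growth}
There are $C_0,\delta>0$ such that the following holds in every environment.

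\noindent\textup{(a)} For all $n\ge0$ we have $m_{n+1}-m_n\le C_0$.

\noindent\textup{(b)} If $\Lambda\ge1$ and $|W_{n;n-i}|\le\Lambda+\delta i$ for all $i\le n$, then $m_n-m_k\ge c(n-k)-C\Lambda$ for $1\le k\le n$.
\end{lemma}

\begin{lemma}\label{lem:randomindex}
As $A\to\infty$, $\liminf_{t\to\infty}\mathbb P[\xi\text{ is }(A,\widetilde m_t)\text{-regular}]\to1$.
\end{lemma}

\begin{proof}
Here no constant depends on $A$. Put $\nu:=\widetilde m_t$. Since $cn\le m_n\le C_0n$, for large $t$ we have $ct\le\nu\le Ct$ and $m_\nu<t\le m_{\nu+1}$. So Lemma~\ref{lem:env}(c) at the index $\lceil Ct\rceil$ takes care of the first two conditions in Definition~\ref{def:regular}.

Suppose the third fails, and let $j\le\nu$ be the largest integer with $|W_{\nu;\nu-j}|>Ag(j)$. As $W$ is Lipschitz, $A\le Cj^{2/5}$. Hence $|W_{\nu;\nu-i}|$ is at most $Cj$ for $i\le j$, and at most $Cj^{2/5}i^{3/5}\le Cj+\delta i$ for $i>j$. Let $\nu_j:=\widetilde m_{t-C_0j}$. Lemma~\ref{lem:growth}(a) gives $\nu_j\le\nu-j$. Since $m_\nu-m_{\nu_j+1}\le C_0j$, part (b) with $\Lambda=Cj$ gives $\nu-\nu_j\le Cj$. Thus
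\begin{equation}\label{eq:window}
|W_{\nu_j+i+j;\nu_j+i}|>Ag(j)\quad\text{for some }j\ge1\text{ and }0\le i\le Cj .
\end{equation}
For fixed $j$, the event $\{\nu_j\le k\}$ depends only on $(\xi(x))_{x\le k}$. So if we resample $\xi$ on $(-\infty,\nu_j]$, the environment seen from $\nu_j$ has law $\mathbb P$. By Lemma~\ref{lem:env}(a), resampling changes the increment in \eqref{eq:window} by at most $C$. By Lemma~\ref{lem:env}(b), for large $A$ the probability of \eqref{eq:window} is at most $\sum_{j\ge1}Cje^{-cA^2j^{1/5}}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Tightness for bounded $t$ is clear. By Lemma~\ref{lem:randomindex} we may fix $A$, take $t$ large and assume that $\xi$ is $(A,n)$-regular for $n:=\widetilde m_t$. Then $m_n<t\le m_n+C_0$. Given $\varepsilon>0$, Lemmas~\ref{lem:first}--\ref{lem:restart} provide $y=y(A,\varepsilon)\ge C_0$ such that $\mathcal E:=\mathcal B_y\cap\{\bH_n\le m_n+y\}$ has quenched probability at least $1-\varepsilon$.

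Let $\mathcal A_j$ be the set of $v\in\G_{n-j}$ with $t_v\le m_n+y$ and $y+V(v^k)\ge-h_n(k)$ for all $k\le n-j$. Such $v$ have $V(v)\le y+Cj$, so \eqref{eq:MT1} and \eqref{eq:upper} give $E_0^\xi[|\mathcal A_j|]\le e^{C(y+j)}$. On $\mathcal E\cap\{\bH_{n-j}>t\}$, the family of some member of $\mathcal A_j$ advances $j$ sites within time $2y$. On $\mathcal E\cap\{\bH_{n+j}\le t\}$, the same is true for some member of $\mathcal A_0$. By the many-to-one formula, a given family does this with probability at most $e^{2y\,\es}(2y)^j/j!$. So for a large $j=j(A,\varepsilon)$,
\[
P_0^\xi[\bH_{n-j}\le t<\bH_{n+j}]\ge1-2\varepsilon .
\]
On this event $n-j+\inf_{s\ge0}M'_s\le M_t<n+j$. Here $M'$ is the maximal displacement in the family of the first particle at $n-j$, thinned so as to have constant branching rate $\ei$. It has positive speed \cite{Big}, so $\inf_sM'_s$ is almost surely finite, and its law does not depend on $\xi$ or $t$.
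\end{proof}

\section{Barrier computations}\label{sec:barrier}

In the first two subsections we fix $A\ge1$, an integer $N\ge1$ and a continuous function $w$ on $[0,N]$ with
\[
w\le Ag-1 .
\]
Constants do not depend on $N$ or $w$. About $\bar H$ and $B$ we use there only that their increments are independent and centered, have matching variances, and obey the moment bounds of Lemma~\ref{lem:tau}. The results therefore apply to their time reversals as well.

\subsection{Brownian motion -- free endpoint}\label{sec:BM}

Define
\[
U_w(t,x):=\sP\big[x+B_{s;t}\ge w(s)\text{ for all }s\in[t,N]\big],\qquad Q(w):=U_w(0,0),
\]
with $U_w(t,\cdot):=1$ for $t>N$. The function $U_w$ is nondecreasing in $x$.

\begin{lemma}\label{lem:BM}
\textup{(a)} For $t\ge1$ and $x\in\R$ we have $U_w(t,x)\le Q(w)\exp\big(Ct^{1/5}+Ct^{-2/5}|x|\big)$.

\noindent\textup{(b)} We have $Q(w+Ah)\ge cQ(w)$.
\end{lemma}

\begin{proof}
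For $\kappa\ge1$ we have $g(\kappa t)\le\kappa g(t)$ and $h(\kappa t)\le\kappa h(t)$. So using the variance of $B$ as the clock only changes constants. We may thus assume that $B$ is standard, provided we prove (a) for $t\ge c$.

(a) Put $b:=A(1+t)^{3/5}$ and $\mu:=A(1+t)^{-2/5}$. By concavity, $w(t+s)<b+\mu s$ for $s\ge0$. A Brownian motion started at distance $x>0$ above this line meets it almost surely, after a time with density
\begin{equation}\label{eq:passage}
\phi_x(s)=\frac{x}{\sqrt{2\pi s^3}}\,e^{-(x-\mu s)^2/(2s)}=xe^{\mu x}\cdot\frac{e^{-x^2/(2s)-\mu^2s/2}}{\sqrt{2\pi s^3}} .
\end{equation}
By the strong Markov property, $U_w(t,b+x)=\int_0^\infty\phi_x(s)\,U_w(t+s,b+\mu s)\dd s$. The last factor in \eqref{eq:passage} decreases in $x$, so
\[
x\mapsto U_w(t,b+x)/(xe^{\mu x})\quad\text{is nonincreasing on }(0,\infty).
\]
Using $z\le\mu^{-1}e^{\mu z}$, we get for all $x\in\R$
\begin{equation}\label{eq:line}
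U_w(t,x)\le U_w(t,b+1+|x|)\le\mu^{-1}e^{2\mu(1+|x|)}\,U_w(t,b+1).
\end{equation}
Next choose a constant $A'\ge A$ such that $A'g(t)-1\ge b+1$ for all $t\ge c$. Then
\[
Q(w)\ge\sP\big[B\ge A'g-1\text{ on }[0,t]\big]\,U_w(t,b+1).
\]
By the Cameron--Martin formula and the Cauchy--Schwarz inequality, the first factor is at least
\[
\sP\big[B\ge-1\text{ on }[0,t]\big]^2\exp\Big(-A'^2\int_0^tg'(s)^2\dd s\Big)\ge e^{-Ct^{1/5}} .
\]
Together with \eqref{eq:line} this proves (a).

(b) Let $\mathcal E:=\{B\ge w\text{ on }[0,N]\}$. For $t\le N$ put $T:=1+t$ and $\theta:=T^{-2/5}$. By Jensen's inequality, the Markov property and (a),
\[
\exp\big(\theta\,\sE[B_t\mid\mathcal E]\big)\le Q(w)^{-1}\sE\big[e^{\theta B_t}U_w(T,B_T)\big]\le e^{CT^{1/5}}\sE\big[e^{\theta B_t+C\theta|B_T|}\big]\le e^{CT^{1/5}} .
\]
Thus $\sE[B_t\mid\mathcal E]\le C(1+t)^{3/5}$. Consider
\[
I:=\int_0^Nh'(t)\dd B_t=h'(N)B_N+\int_0^N|h''(t)|B_t\dd t .
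\]
As $0\le h'(t)\le(1+t)^{-2/3}$, $|h''(t)|\le(1+t)^{-5/3}$ and $3/5<2/3$, we have $\sE[I\mid\mathcal E]\le C$. The Cameron--Martin formula and Jensen's inequality now give
\[
Q(w+Ah)=Q(w)\,\sE\big[e^{-AI}\mid\mathcal E\big]\exp\Big(-\frac{A^2}2\int_0^Nh'(t)^2\dd t\Big)\ge cQ(w).\qedhere
\]
\end{proof}

We record two consequences. The first is (a) with $t=N+1$. The second is (b), applied to $w$ and to $w-26h$ with $A\vee26$ in place of $A$:
\begin{equation}\label{eq:Q}
Q(w)\ge e^{-CN^{1/5}},\qquad Q(w^\pm)\asymp Q(w)\quad\text{for }w^\pm:=w\pm26h .
\end{equation}

\subsection{Comparison to Brownian motion -- free endpoint}

We use the following form of the Koml\'os--Major--Tusn\'ady coupling.

\begin{theorem}[{Sakhanenko \cite{Sak}, see \cite[Theorem 1]{Zai}}]\label{thm:KMT}
Let $\alpha>0$, and let $X_1,\dots,X_j$ be independent and centered with $\alpha E[|X_i|^3e^{\alpha|X_i|}]\le E[X_i^2]$. They can be coupled with independent centered Gaussian variables $X_i'$ of the same variances so that, for an absolute constant $c>0$,
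\[
E\Big[\exp\Big(c\alpha\max_{k\le j}\Big|\sum_{i\le k}(X_i-X_i')\Big|\Big)\Big]\le1+\alpha\Big(\sum_{i\le j}E[X_i^2]\Big)^{1/2}.
\]
\end{theorem}

By Lemma~\ref{lem:tau}, the increments of $\bar H$ satisfy the hypothesis with a small constant $\alpha$.

\begin{lemma}\label{lem:free}
Let $Y=\bar H$ or $Y=B$. There is a constant $r_0\ge0$, equal to $0$ if $Y=B$, such that for all integers $0\le k\le N$ and all $x\in\R$
\begin{align}
\sP\big[x+Y_{s;k}\ge w(s)-2h(s)\text{ for all }s\in[k,N]\big]&\le Q(w)\Psi(k,x),\label{eq:freeupper}\\
\sP\big[r_0+Y\ge w+2h\text{ on }[0,N]\big]&\ge cQ(w).\label{eq:freelower}
\end{align}
\end{lemma}

\begin{proof}
In this proof $T$ ranges over $2,4,8,\dots$. If $Y=\bar H$, couple the increments of $Y$ and $B$ on each block $[T/2,T]$ by Theorem~\ref{thm:KMT}, and fill in $B$ between integers with Brownian bridges. Do this independently for different blocks, and independently of both paths on $[0,1]$. If $Y=B$, take the identical coupling. In either case
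\[
D_T:=\Big\{\sup_{T/2\le s\le T}|Y_{s;T/2}-B_{s;T/2}|>T^{1/3}\Big\}\quad\text{satisfies}\quad\sP[D_T]\le Ce^{-cT^{1/3}} .
\]
If no $D_{T'}$ with $T'>T$ occurs, then
\begin{equation}\label{eq:close}
|Y_{s;T}-B_{s;T}|\le\sum_{T'<2s}T'^{1/3}\le24h(s)\qquad\text{for all }s\ge T.
\end{equation}
By Lemma~\ref{lem:tau}, $\sE[e^{\theta Y_{T;k}}]\le e^{C\theta^2T}$ for $|\theta|\le c$ and $k\le T$. Combine this with Lemma~\ref{lem:BM}(a) for $w^\pm$, with \eqref{eq:Q} and with the Cauchy--Schwarz inequality. We find a constant $T_0$ such that for every event $D$
\begin{equation}\label{eq:key}
\sE\big[U_{w^\pm}(T,x+Y_{T;k});D\big]\le Q(w)\,e^{CT^{1/5}}\,\sP[D]^{1/2}\qquad\text{if }T\ge\max\{T_0,k,|x|^{5/3}\}.
\end{equation}
The same holds with $B$ in place of $Y$. For $D=D_T$ the right side is at most $Q(w)\,Ce^{-cT^{1/3}}$, which is summable in $T$.

\emph{Upper bound.} Let $T_1$ be the smallest $T$ allowed in \eqref{eq:key}. Almost surely only finitely many $D_T$ occur. Let $T$ be the largest index above $T_1$ for which $D_T$ occurs, or $T=T_1$ if there is none. By \eqref{eq:close}, the event in \eqref{eq:freeupper} forces $x+Y_{T;k}+B_{s;T}\ge w^-(s)$ for all $s\in[T,N]$. Sum over the values of $T$ and use the independence of the blocks. The probability in \eqref{eq:freeupper} is then at most
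\[
\sE\big[U_{w^-}(T_1,x+Y_{T_1;k})\big]+\sum_{T>T_1}\sE\big[U_{w^-}(T,x+Y_{T;k});D_T\big]\le Q(w)\big(e^{CT_1^{1/5}}+C\big)\le Q(w)\Psi(k,x).
\]

\emph{Lower bound.} For $Y=B$ this is contained in \eqref{eq:Q}. For $Y=\bar H$, let $\mathcal E:=\{B\ge w^+\text{ on }[0,N]\}$, so that $\sP[\mathcal E]\ge cQ(w)$. If $D$ is determined by the two paths up to time $T$, then $\sP[\mathcal E\cap D]\le\sE[U_{w^+}(T,B_T);D]$. By \eqref{eq:key} with $k=x=0$, we can choose first a large power of two $T_2$, and then by Kolmogorov's inequality a large $r_0$, both constants, so that
\[
\sum_{T>T_2}\sP[\mathcal E\cap D_T]+\sP\Big[\mathcal E,\ \sup_{s\le T_2}|Y_s-B_s|>r_0\Big]\le\tfrac12\sP[\mathcal E].
\]
On the rest of $\mathcal E$, \eqref{eq:close} gives $r_0+Y\ge B-24h\ge w+2h$ on $[0,N]$.
\end{proof}

\subsection{Endpoint in a bounded interval -- proof of Proposition~\ref{prop:barrier}}

Fix $A$ and an $(A,n)$-regular environment, with $n$ large in terms of $A$. Put $N:=\lfloor n/3\rfloor$. A hat denotes time reversal at $n$, for example $\widehat W_s:=W_{n-s}-W_n$. Both $W-1$ and $\widehat W-1$ are at most $Ag-1$ on $[0,N]$. Let $Q:=Q(W-1)$, and let $\widehat Q$ be the same quantity for $\widehat B$ and $\widehat W-1$. By \eqref{eq:Q},
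\begin{equation}\label{eq:q}
q:=n^{-1/2}Q\widehat Q\ge e^{-Cn^{1/5}} .
\end{equation}
We compare the Brownian and the random walk probabilities to $q$ by one argument.

\begin{lemma}\label{lem:glue}
Let $Y=\bar H$ or $Y=B$, let $0\le a\le h(n)$, and put $Z_t:=Y_t-W_t-at/n$. For all integers $0\le k\le l\le n$ and all $x,z\in\R$,
\begin{align}
\sP\big[x+Z_{t;k}\ge-h_n(t)\text{ for all }t\in[k,l],\ \ x+Z_{l;k}\le z\big]&\le q\Psi(k,x)\Psi(n-l,z),\label{eq:glueupper}\\
\sP\big[r_0+2+Z\ge h_n\text{ on }[0,n],\ \ Z_n\in[-1,0]\big]&\ge cq.\label{eq:gluelower}
\end{align}
\end{lemma}

\begin{proof}
By concavity, $0\le at/n\le h(t)$ on $[0,n]$. By Lemma~\ref{lem:tau}, an increment of $Y$ over at least $n/7$ steps has a density bounded by $Cn^{-1/2}$.

\emph{Upper bound.} Put $j:=n-l$. If $k>N$ or $j>N$, then by \eqref{eq:q} the right side of \eqref{eq:glueupper} exceeds one when the constant in $\Psi$ is large. Otherwise the event in \eqref{eq:glueupper} implies the three conditions
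\begin{gather*}
x+W_k+Y_{s;k}\ge W_s-2h(s)\ \text{ for }s\in[k,N],\qquad
z+\widehat W_j+\widehat Y_{s;j}\ge\widehat W_s-2h(s)\ \text{ for }s\in[j,N],\\
x+Z_{l;k}\in[-h(j),z].
\end{gather*}
The first two are independent. Since $|W_k|^{1/3}\le Ck^{1/5}$ and $|\widehat W_j|^{1/3}\le Cj^{1/5}$, \eqref{eq:freeupper} bounds their probabilities by $Q\Psi(k,x)$ and $\widehat Q\Psi(j,z)$. Given the increments outside $[N,n-N]$, the third has probability at most $C(|z|+h(j))n^{-1/2}\le\Psi(j,z)n^{-1/2}$. Multiplying gives \eqref{eq:glueupper}.

\emph{Lower bound.} We first lift both ends of the path to height $R\sqrt n$, where the constant $R\ge4A+6$ will be chosen below. The event $\{r_0+1+Z\ge h\text{ on }[0,N]\}$ has probability at least $cQ$ by \eqref{eq:freelower}. The event $\{Z_N\ge R\sqrt n\}$ has probability at least $c_R>0$ by the central limit theorem, since $|W_N|\le A\sqrt n$. Both events are increasing in the independent unit increments of $Y$; if $Y=B$, we first condition on the bridges between integers, on which the second event does not depend. By Harris' inequality \cite{Har}, such events are positively correlated.

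Let $\rho$ be the first integer with $Z_\rho\ge R\sqrt n$. The probability that some unit increment of $Z$ exceeds $\sqrt n$ is at most $Cne^{-c\sqrt n}$, which is $o(Q)$ by \eqref{eq:Q}. Therefore, with a smaller $c_R$,
\[
F:=\big\{\rho\le N,\ \ r_0+1+Z\ge h\text{ on }[0,\rho],\ \ Z_\rho\le(R+1)\sqrt n\big\}\quad\text{satisfies}\quad\sP[F]\ge c_RQ .
\]
Define $\widehat\rho$ and $\widehat F$ in the same way from $\widehat Z$. Then $\sP[\widehat F]\ge c_R\widehat Q$, and $\widehat F$ is independent of $F$.

It remains to join the two ends. Condition on $F\cap\widehat F$ and on the increments outside $[\rho,n-\widehat\rho]$. The increments inside keep their law. Since $|Z_\rho-\widehat Z_{\widehat\rho}|\le\sqrt n$, the event $J:=\{Z_n\in[-1,0]\}$ asks that $Y_{n-\widehat\rho;\rho}$ lie in a given unit interval within $(2A+3)\sqrt n$ of zero. By Lemma~\ref{lem:tau}, $J$ has conditional probability at least $c_0n^{-1/2}$, where $c_0$ does not depend on $R$.

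On $J$, the barrier condition in \eqref{eq:gluelower} holds outside $[\rho,n-\widehat\rho]$. If it fails at a time $t$ inside, then $Z_t<\sqrt n$. So either $t\le\lfloor n/2\rfloor$ and $|Y_{t;\rho}|\ge R\sqrt n/2$, or $t\ge\lfloor n/2\rfloor$ and $|Y_{n-\widehat\rho;t}|\ge R\sqrt n/2$. By Kolmogorov's inequality, each alternative occurs for some $t$ with probability at most $CR^{-2}$. Given the half of the path that it involves, $J$ has probability at most $Cn^{-1/2}$, by the density bound for the other half. Hence the probability in \eqref{eq:gluelower} is at least $c_R^2Q\widehat Q\,(c_0-CR^{-2})n^{-1/2}$, with $C$ independent of $R$. Choose $R$ with $CR^{-2}\le c_0/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
First take $Y=B$ and $a=0$, so that $r_0=0$. Since $y_0\ge2$, \eqref{eq:gluelower} gives $p_n\ge cq$. Also, \eqref{eq:glueupper} with $k=0$, $l=n$ and $x=z=y_0$ gives $p_n\le Cq$. By \eqref{eq:q}, $p_n\ge e^{-Cn^{1/5}}$, and so $a_n\le h(n)$ for large $n$.

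Now take $Y=\bar H$ and $a=a_n$, so that $Z=S$. As $S$ is linear between integers and $-h_n$ is convex, the barrier condition in \eqref{eq:upper} extends to real times. Since $q\asymp p_n$, Lemma~\ref{lem:glue} yields \eqref{eq:upper} and \eqref{eq:lower} with $r=r_0+2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Growth of the centering -- proof of Lemma~\ref{lem:growth}}\label{sec:growth}

(a) On $[n,n+1]$, the process $B-W$ has bounded drift and variance rate in $[c,C]$. Started in $[y_0-1,y_0]$, it stays positive and ends in that interval with probability at least $c$. So $p_{n+1}\ge cp_n$, while $K_{n+1}-K_n\le C$.

(b) Let $\pi$ be the density of $y_0+B_k-W_k$ on the event $\{y_0+B\ge W\text{ on }[0,k]\}$, so that $p_k=\int_{y_0-1}^{y_0}\pi(x)\dd x$. We use the version that is a Gaussian density times the survival probability of a bridge. The second factor is nondecreasing in $x$, and $|W_k|\le Ck$, so $\pi\le C\pi(y_0)$ on $[0,y_0]$.

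Let hats now denote reversal at $k$, and let $\widehat\sigma_s^2$ be the variance of $\widehat B_s$. Then $\pi(x)$ is also the density at $y_0$ of $x+\widehat B_k-\widehat W_k$ on the event $\{x+\widehat B\ge\widehat W\text{ on }[0,k]\}$. Suppose that $b,\mu\ge0$ are such that the line $b+\mu\widehat\sigma_s^2$ is at least $\widehat W_s$ on $[0,k]$ and exceeds $\widehat W_k+y_0$ at $s=k$. Then every path contributing to $\pi(b+x)$, $x>0$, meets this line before time $k$. So $\pi(b+x)$ is the integral of \eqref{eq:passage} against a nonnegative function that does not depend on $x$. As before, $\pi(b+x)/(xe^{\mu x})$ is nonincreasing.

We use this twice. With $b=0$ and $\mu$ a large constant, it gives $\pi(x)\le xe^{\mu x}p_k$ for $x\ge y_0$, and hence $\pi(x)\le Ce^{C|x|}p_k$ for all $x$. Next let $\delta\le1$ and $i:=n-k$. The hypothesis gives $|\widehat W_s|\le2\Lambda+2\delta i+\delta s$, so we may take $b:=2\Lambda+2\delta i+y_0+1$ and $\mu:=C\delta$. Using the first bound up to $b+1$, and the monotonicity beyond it, we get
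\[
\pi(x)\le\delta^{-1}e^{C(b+\delta|x|)}p_k\qquad(x\in\R),
\]
with $C$ independent of $\delta$. Dropping the barrier on $[k,n]$ and using $y_0+|W_{n;k}|\le b$,
\[
p_n\le\int_{y_0-1}^{y_0}\sE\big[\pi(z+W_{n;k}-B_{n;k})\big]\dd z\le\delta^{-1}e^{C(\Lambda+\delta i)}p_k .
\]
Since $K_n-K_k\ge ci$, it follows that $\vartheta(m_n-m_k)\ge(c-C\delta)i-C\Lambda+\log\delta$. Fixing $\delta$ small proves (b).\qed

\end{document}
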